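\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{op}{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{Grid Drawings of Dense Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the worst-case volume needed to draw a graph with $n$ vertices and $m$ edges, without crossings, on the 3-dimensional integer grid.

In particular, we show that every such graph has a crossing-free straight-line drawing in a cube of volume $O(n+m^{3/2})$, and that this is best possible for all $n$ and $m$. It follows that every graph with at least one edge has a drawing of volume $O(nm)$, which answers a question asked by Dujmovi\'c and Wood in 2004.
\end{abstract}

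\section{Introduction}

Every graph can be drawn in three dimensions with straight edges and no crossings. Cohen, Eades, Lin, and Ruskey~\cite{celr} showed that small integer coordinates suffice: reducing the moment curve modulo a prime gives a drawing of any $n$-vertex graph on a grid of volume $O(n^3)$. They also showed that the complete graph needs this much volume.

It is natural to expect graphs with fewer edges to need less. Dujmovi\'c and Wood~\cite{dw04} proved that volume $O(m^{4/3}n)$ suffices for graphs with $m$ edges, and asked whether every graph has a drawing of volume $O(nm)$. Twenty years later, Balogh and White~\cite{bw} used random drawings to obtain volume $O(Dm\log n)$ for $D$-degenerate graphs with $m\ge n$ edges. This answers the question when $D=O(n/\log n)$, and they list the general case as an open problem~\cite[Section~4, Problem~3]{bw}.

The remaining graphs are dense, but not dense enough for the bound $O(n^3)$ to apply. For example, these results do not show that graphs with $\delta n^2$ edges can be drawn in volume $f(\delta)n^3$ for any function $f$ that tends to $0$ with $\delta$. The goal of this paper is to close this gap.

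\subsection{Grid Drawings}

A \emph{grid drawing} of a graph $G$ places the vertices of $G$ at distinct points of $\mathbb{Z}^3$ and represents each edge by the open segment between its endpoints. It is \emph{crossing-free} if no edge contains a vertex and no two edges intersect. Its \emph{volume} is the number of lattice points in the smallest axis-parallel box that contains it.

The \emph{height} of a line through two lattice points is $\|d\|_\infty$, where $d$ is a primitive integer vector parallel to the line. The \emph{height}, $h(\pi)$, of a plane $\pi$ spanned by lattice points is $\|a\|_\infty$, where $a$ is a primitive integer normal of $\pi$. All logarithms are natural.

\subsection{New Results}

Our main result, Theorem~\ref{thm:upper}, is that every graph has a crossing-free drawing in a cube of side length $O(n^{1/3}+m^{1/2})$. Table~\ref{tab} compares this with earlier bounds. Since $D\le\sqrt{2m}$, the bound of Balogh and White gives $O(m^{3/2}\log n)$ for $m\ge n$. Theorem~\ref{thm:upper} removes the logarithm from this, and the result is optimal. Their bound remains the better one for graphs whose degeneracy is much smaller than $\sqrt m/\log n$.

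\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
Graphs & Volume & References\\ \hline
all & $O(n^3)$ & \cite{celr}\\
$\chi$-colorable & $O(\chi^2n^2)$ & \cite{ptt}\\
$m\ge1$ & $O(m^{4/3}n)$ & \cite{dw04}\\
$D$-degenerate, $m\ge n$ & $O(Dm\log n)$ & \cite{bw}\\
all & $\Theta(n+m^{3/2})$ in the worst case & Theorems~\ref{thm:lower} and~\ref{thm:upper}
\end{tabular}
\caption{Bounds on the volume of crossing-free grid drawings.}\label{tab}
\end{table}

Our starting point is the explanation of this logarithm given by Dujmovi\'c, Morin, and Sheffer~\cite{dms}. They count crossings in a 3-D grid by sorting the planes that contain an edge according to an integer that they call the \emph{skip}. The planes of skip $r$ contribute a term proportional to $1/r$, so the total is a harmonic sum.

We sort the planes of the $s\times s\times s$ grid in the same way, by height, and extract two facts. The first is the harmonic sum. When $s$ is a large multiple of $\sqrt m$, it suggests that a typical position for a new vertex is ruled out by $\delta\log s$ planes on average, for a small constant $\delta$. If these planes acted independently, then a fraction $s^{-\delta}$ of the positions would remain available. The second fact is that the analogous sum with one more point on each plane converges. This limits the influence of individual planes, and allows us to turn the heuristic into a proof.

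\subsection{Related Work}

Much of the work on grid drawings concerns sparse graphs. For example, planar graphs have drawings of linear volume~\cite{djmmuw}. In the other direction, Bose et al.~\cite{bcmw} showed that every drawing has volume $\Omega(m)$, and Dujmovi\'c, Morin, and Sheffer~\cite{dms} showed that a drawing with volume $N$ and $m\ge 8N$ edges has $\Omega((m^2/N)\log(m/N))$ crossings.

We borrow several tools. The estimate for coplanar quadruples in Section~\ref{sec:planes}, and the use of random positions for vertices of low degree, appear in the work of Balogh and White~\cite{bw}. Passing to a random subset that has no short cycles, in order to gain a logarithm, goes back to Koml\'os, Pintz, and Szemer\'edi~\cite{kps} and Ajtai et al.~\cite{akpss}. Keeping weights whose expectations are preserved, and discarding those that grow too large, is the method of Johansson~\cite{johansson}; see Frieze and Mubayi~\cite{fm} for hypergraphs and Martinsson and Steiner~\cite{ms} for a version that treats one vertex at a time.

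The obstacle to applying these results directly is that a plane of small height contains many candidate positions, so the hypergraph of coplanar quadruples has large codegrees. Pham, Le, and Xue~\cite{plx} recently removed a similar logarithmic loss from the problem of finding points in general position in the plane. There one seeks a large subset, whereas we must place every vertex of a given graph.

\section{Graphs with $m$ Edges}

In this section, we give the lower bound and reduce the upper bound to three lemmas.

\subsection{The Lower Bound}

The following is immediate from the argument of Cohen et al.~\cite{celr}.

\begin{thm}\label{thm:lower}
For all $n\ge1$ and $0\le m\le\binom n2$, there is a graph with $n$ vertices and $m$ edges all of whose crossing-free grid drawings have volume $\Omega(n+m^{3/2})$.
\end{thm}

\begin{proof}
Take a graph that contains $K_k$, where $k$ is the largest integer with $\binom k2\le m$. Then $\sqrt m\le k\le n$. Since $K_5$ is not planar, each plane contains at most four vertices of this clique. The volume is therefore at least $(k/4)^3$, and it is also at least $n$.
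\end{proof}

\subsection{The Upper Bound}

\begin{thm}\label{thm:upper}
There is a constant $C$ such that every graph with $n\ge1$ vertices and $m$ edges has a crossing-free drawing in $\{1,\ldots,s\}^3$, where $s=\lceil C(n^{1/3}+m^{1/2})\rceil$.
\end{thm}

Since $m\le n^2$, this answers the question of Dujmovi\'c and Wood:

\begin{cor}
Every graph with $n$ vertices and $m\ge1$ edges has a crossing-free grid drawing of volume $O(nm)$.
\end{cor}

For the rest of the paper, fix a graph $G=(V,E)$ and let $Q=\{1,\ldots,s\}^3$. Asymptotic notation refers to $s\to\infty$, and hides only constants that do not depend on $G$ or $C$. Since $s\ge C$, we can make $s$ as large as we need by choosing $C$ large. We use the parameters
\[
\eps=\tfrac1{1000},\quad n_0=\min\{n,\lfloor s^{1+10\eps}\rfloor\},\quad
\mu=\lceil s^{1+13\eps}\rceil,\quad \Delta=s^{40\eps},\quad R=s^{60\eps}\enspace .
\]
Name the vertices $1,\ldots,n$ in order of non-increasing degree, and let $d(u)$ be the number of neighbors of $u$ that are smaller than $u$. Then $d(u)<u$, so
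\begin{equation}\label{eq:deg}
u\,d(u)\le u\deg(u)\le 2m\qquad\text{and}\qquad d(u)\le\sqrt{2m}\enspace .
\end{equation}
The \emph{core} of $G$ is the subgraph induced by $\{1,\ldots,n_0\}$. The position of a vertex $u$ is denoted by $y_u$.

We will draw the core on a sparse subset of $Q$. A \emph{block} of a set $P\subseteq Q$ is a set of the form $\pi\cap P$, where $\pi$ is a plane, that has at least four points. Two distinct points are \emph{linked} if some block contains both. We call $P$ a \emph{host} if $M=|P|\ge\mu/2$ and the following hold, where $c_0$ is an absolute constant supplied by Lemma~\ref{lem:host}.
\begin{enumerate}
\item[(H1)] No three points of $P$ are collinear, and every line through two points of $P$ has height greater than $2R^2$.
\item[(H2)] Two distinct blocks have at most one point in common. There is no \emph{triangle}, that is, no three distinct blocks that meet pairwise in three distinct points.
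\item[(H3)] Each point is linked to at most $\Delta$ others.
\item[(H4)] The number of ordered 4-tuples of distinct points that lie in a common block is at most $c_0M^4s^{-3}\log s$. The number of such 5-tuples is at most $c_0M^5s^{-4}$.
\end{enumerate}

\begin{lem}\label{lem:host}
With probability at least $1/2$, a sample of $\mu$ independent uniform points of $Q$ contains a host.
\end{lem}

\begin{lem}\label{lem:core}
For every host $P$, there is a random procedure that places the vertices $1,\ldots,n_0$, in this order, at distinct points of $P$, or gives up, such that
\begin{enumerate}
\item it gives up with probability $o(1)$;
\item given the earlier steps, a vertex is placed at any particular point with probability at most $4s^\eps/\mu$; and
\item no block receives all four endpoints of two disjoint edges.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:rest}
Consider a random experiment that either gives up or produces a crossing-free drawing of the core in $Q$ in which every line through two vertices has height greater than $2R^2$. Suppose that, for all distinct core vertices $u_1,\ldots,u_j$ and all $x_1,\ldots,x_j\in Q$,
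\begin{equation}\label{eq:spread}
\Pr\{\text{a drawing is produced and $y_{u_i}=x_i$ for all $i$}\}\le(4s^{\eps-3})^j\enspace .
\end{equation}
Then the probability that it produces a drawing that does not extend to a crossing-free drawing of $G$ in $Q$ is $o(1)$.
\end{lem}

We explain first why these lemmas suffice.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a sample as in Lemma~\ref{lem:host}, and give up if it contains no host. Otherwise, select a host and run the procedure of Lemma~\ref{lem:core}. This draws the core with probability at least $1/2-o(1)$. By (H1), no edge contains a vertex and no two edges with a common endpoint intersect. Two disjoint edges that intersect have their endpoints in a common block, so the drawing is crossing-free.

Any $j$ distinct points of $Q$ all belong to the sample with probability at most $(\mu/s^3)^j$. Given the sample, $j$ specified vertices are placed at these points with probability at most $(4s^\eps/\mu)^j$. Thus \eqref{eq:spread} holds; its left side is zero if the points are not distinct. By Lemma~\ref{lem:rest}, with probability at least $1/2-o(1)$ we obtain a drawing that extends to all of $G$.
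\end{proof}

\section{Planes in the Grid}\label{sec:planes}

In this section, we count points on planes and use these counts to find a host.

\subsection{Sorting Planes by Height}

A \emph{grid plane} is a plane spanned by three non-collinear points of $Q$. Its \emph{density} is $\rho(\pi)=|\pi\cap Q|/s^3$. All sums over $\pi$ below are over grid planes. We often use the facts that any plane contains at most $s^2$ points of $Q$ and any line contains at most $s$.

\begin{lem}\label{lem:planes}
Let $x\in Q$, and let $\ell$ be a line of height $g$ through two points of $Q$.
\begin{enumerate}
\item[(a)] $\sum_{\pi\ni x}\rho(\pi)^3=O(s^{-3}\log s)$ and $\sum_{\pi\ni x}\rho(\pi)^4=O(s^{-4})$.
\item[(b)] For every $r\ge1$,
\[
\sum_{\pi\supset\ell,\ h(\pi)\ge r}\rho(\pi)^2=O\left(\frac1{s^2}\left(\frac1{r^2}+\frac{\log s}{g}\right)\right)\enspace .
\]
\item[(c)] For every $r\ge1$, the lines through $x$ of height at most $r$ contain $O(r^2s)$ points of $Q$. There are $O(s^3)$ pairs of points of $Q\setminus\{x\}$ that are collinear with $x$.
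\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $k$ lattice points, not all collinear, lie in a plane with primitive normal $a$. Their convex hull has a triangulation with at least $k-2\ge k/3$ lattice triangles. The cross product of two sides of such a triangle is a non-zero integer multiple of $a$, so its area is at least $\|a\|_\infty/2$. Therefore
\begin{equation}\label{eq:area}
k\le 6\cdot(\text{area of the convex hull})/\|a\|_\infty\enspace .
\end{equation}
It follows that every grid plane has $\rho(\pi)=O(1/(s\,h(\pi)))$. The same cross product shows that $h(\pi)\le2s^2$.

There are $O(h^2)$ integer vectors $a$ with $\|a\|_\infty=h$, and each determines one plane through $x$. The sums in (a) are therefore
\[
O\Bigg(\sum_{h=1}^{2s^2}\frac{h^2}{(sh)^3}\Bigg)=O\left(\frac{\log s}{s^3}\right)
\qquad\text{and}\qquad
O\Bigg(\sum_{h=1}^{2s^2}\frac{h^2}{(sh)^4}\Bigg)=O\left(\frac1{s^4}\right)\enspace .
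\]

For (b), the normals of the planes that contain $\ell$ lie in the plane through the origin perpendicular to $\ell$. If two or more planes containing $\ell$ have height less than $2H$, then their normals and the origin are not collinear. By \eqref{eq:area}, there are then $O(H^2/g)$ such planes. The planes with heights in $[H,2H)$ thus contribute $O((1+H^2/g)/(sH)^2)$. Summing over the $O(\log s)$ relevant values $H=r,2r,4r,\ldots$ gives (b).

Finally, there are $O(h^2)$ lines of height $h$ through $x$, and each contains at most $s/h$ other points of $Q$. Summing $O(h^2)(s/h)$ over $h\le r$, and $O(h^2)(s/h)^2$ over $h\le s$, gives (c).
\end{proof}

\subsection{Finding a Host}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
We delete points from the sample in four rounds. Note that (H1)--(H3) are preserved by deleting points.

First, delete all points that belong to a coincident pair, a pair on a line of height at most $2R^2$, or a collinear triple. By Lemma~\ref{lem:planes}(c), the expected number deleted is $O(\mu^2R^4/s^2+\mu^3/s^3)=o(\mu)$. Now (H1) holds. By Lemma~\ref{lem:planes}(b), if a line has height greater than $2R^2$, then two independent uniform points lie in a common grid plane that contains this line and has height greater than $R$ with probability
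\begin{equation}\label{eq:high}
O(s^{-2}R^{-2}\log s)\enspace .
\end{equation}

Second, suppose that two blocks share two points $x$ and $y$. The cross product of the normals of their planes is parallel to $xy$. Since this line has height greater than $2R^2$, one of the two planes has height greater than $R$. Choosing two more points from each block gives six distinct points. By Lemma~\ref{lem:planes}(a) and \eqref{eq:high}, the expected number of such 6-tuples is
\[
O\left(\mu^6\cdot\frac{\log s}{s^3}\cdot\frac{\log s}{s^2R^2}\right)=O(\mu s^{-55\eps}\log^2s)=o(\mu)\enspace .
\]
Delete all of their points. Any two blocks now share at most one point.

Third, consider a triangle with corners $x$, $y$, and $z$. Choosing two more points from each of its blocks gives nine distinct points. Suppose that one of its planes, say the one through $y$ and $z$, has height greater than $R$. We apply Lemma~\ref{lem:planes}(a) to the two planes through $x$ and \eqref{eq:high} to the third. The expected number of such 9-tuples is
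\[
O\left(\mu^9\cdot\left(\frac{\log s}{s^3}\right)^2\cdot\frac{\log s}{s^2R^2}\right)=O(\mu s^{-16\eps}\log^3s)=o(\mu)\enspace .
\]
Otherwise, there are $O(R^9)$ choices for the three normals, and no two of them are parallel. Given the normals and $x$, the point $y$ must lie in a specified plane, then $z$ on a specified line, and then each of the other six points in a specified plane. This has probability at most $s^{-9}$. The expected number of these 9-tuples is therefore $O(\mu^9R^9s^{-9})=O(\mu s^{644\eps-1})=o(\mu)$. Delete the points of all 9-tuples of either kind. Now (H2) holds. By Markov's Inequality, with probability $1-o(1)$ we have deleted at most $\mu/4$ points so far.

By Lemma~\ref{lem:planes}(a) and Markov's Inequality, with probability at least $3/4$ the numbers of ordered 4-tuples and 5-tuples of distinct points in a common block are $O(\mu^4s^{-3}\log s)$ and $O(\mu^5s^{-4})$, respectively. Suppose this happens. Every linked pair begins such a 4-tuple, so the number of points linked to more than $\Delta$ others is $O(\mu^4s^{-3}\log s/\Delta)=o(\mu)$. Deleting these in the fourth round leaves a host.
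\end{proof}

\section{Vertices of High Degree}

In this section, we prove Lemma~\ref{lem:core}. Fix a host $P$ of size $M$, and let $p=2s^\eps/M$. Then
\begin{equation}\label{eq:small}
p\le 4s^{-1-12\eps},\qquad n_0p\le4s^{-2\eps},\qquad \Delta^6p=O(s^{-3/4})\enspace .
\end{equation}

\subsection{The Procedure}

A \emph{candidate} is a pair $(u,x)$, where $u$ is a core vertex and $x\in P$. Every candidate starts out \emph{live}. It may later be \emph{killed} or \emph{discarded}, and after that it never changes. For each block $B\ni x$, the candidate has a counter $\lambda_B(u,x)$, which is initially $0$. We write $\lambda(u,x)=\sum_{B\ni x}\lambda_B(u,x)$. The \emph{weight}, $w(u,x)$, is $0$ if the candidate has been killed, and is $e^{\lambda(u,x)}/M$ otherwise. In particular, a discarded candidate keeps its weight.

For $u>t$, a block $B$ is \emph{dangerous for $u$ in step $t$} if there are distinct vertices $a,b,c$, with $ua,bc\in E$ and $\max\{a,b,c\}=t$, such that the two smaller of $a,b,c$ have been placed in $B$. This is determined before step $t$ begins. For $t=1,\ldots,n_0$, step $t$ is the following.
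\begin{enumerate}
\item If the live candidates $(t,x)$ have total weight less than $1/2$, then give up. Otherwise, choose one of them with probability proportional to its weight, and let $y_t$ be its point. Let $p_t$ denote the distribution of $y_t$, given the earlier steps.
\item For each live candidate $(u,x)$ with $u>t$, and each block $B\ni x$ that is dangerous for $u$, add $p_t(B\setminus\{x\})$ to $\lambda_B(u,x)$. Kill the candidate if $y_t=x$ or if $y_t$ lies in one of these blocks.
\item Discard each live candidate $(u,x)$ with $u>t$ that has $\lambda(u,x)>\eps\log s$, or has $\lambda_B(u,x)>1$ for some $B$.
\end{enumerate}
If the procedure gives up, then all quantities defined in this section stay constant from then on.

At the start of a step, each live candidate has weight at most $s^\eps/M$. Thus $p_t(x)\le p\le4s^\eps/\mu$, which is the second claim of Lemma~\ref{lem:core}. By (H3), one step increases $\lambda(u,x)$ by at most $\Delta p=o(1)$. At all times, therefore,
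\begin{equation}\label{eq:caps}
e^{\lambda(u,x)}/M\le p\qquad\text{and}\qquad\lambda_B(u,x)\le2\enspace .
\end{equation}

The vertices receive distinct points, since all later candidates at $y_t$ that are still live are killed in step $t$. Suppose that a block $B$ received the endpoints of disjoint edges $ua$ and $bc$, where $u$ is the largest of the four. Then $B$ was dangerous for $u$ in step $t=\max\{a,b,c\}$, and $y_t\in B$. So $(u,y_u)$ was not live after that step, which is a contradiction. This proves the third claim.

It remains to show that the procedure rarely gives up. For the rest of this section, fix a core vertex $u$, and consider only the steps $t<u$. We will show that the total weight of the candidates of $u$ stays close to $1$, and that little of this weight is discarded.

\subsection{Patterns}

A \emph{4-pattern} consists of distinct vertices $a,b,c<u$, with $ua,bc\in E$ and $b<c$, together with an assignment of $u,a,b,c$ to four distinct points of one block, $B$. The two smaller of $a,b,c$ are called \emph{real} and the largest is called \emph{virtual}. A \emph{5-pattern} consists of a 4-pattern together with one more virtual vertex, $v<u$, distinct from $a,b,c$, that is assigned to a fifth point of $B$. No adjacency is required of $v$.

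Fix a pattern $\tau$ with block $B$. Each of its pairs $(v,y)$, including the pair for $u$, has a \emph{factor}, $z(v,y)$, that is initially $1/M$. In step $t$, this factor changes as follows.
\begin{itemize}
\item Suppose that $t<v$ and that $(v,y)$ is live at the start of the step. Let $D(v,y)$ be the union of the sets $B'\setminus\{y\}$ over all blocks $B'\ne B$ that contain $y$ and are dangerous for $v$. Multiply the factor by $0$ if $y_t\in D(v,y)$, and by $\exp(p_t(D(v,y)))$ otherwise.
\item If $t=v$ and $v$ is real, then replace the factor by $1/20$ if $y_t=y$, and by $0$ otherwise.
\item In all other cases, the factor does not change.
\end{itemize}
Let $Z_t(\tau)$ be the product of the factors after step $t$.

Before step $v$, the factor behaves like the weight of $(v,y)$ with the effect of $B$ removed. More precisely, the blocks through $y$ are disjoint apart from $y$, so $z(v,y)=e^{-\lambda_B(v,y)}w(v,y)$ as long as $(v,y)$ has not been killed. Two consequences are
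\begin{align}
z(v,y)&\ge e^{-2}w(v,y)&&\text{before step $v$, and}\label{eq:zw}\\
z(v,y)&\ge p_v(y)/(2e)&&\text{at the start of step $v$.}\label{eq:zp}
\end{align}
For \eqref{eq:zp}, note that $p_v(y)>0$ only if $(v,y)$ is live, in which case $p_v(y)\le2w(v,y)$ and $\lambda_B(v,y)\le1$.

\begin{lem}\label{lem:super}
For every pattern $\tau$, the sequence $Z_0(\tau),\ldots,Z_{u-1}(\tau)$ is a supermartingale.
\end{lem}

\begin{proof}
We first claim that the sets $D(v,y)$ used in step $t$ are pairwise disjoint. Suppose that $x$ lies in both $D(v,y)$ and $D(v',y')$, where $y\ne y'$. Then there are blocks $B_1,B_2\ne B$ with $x,y\in B_1$ and $x,y'\in B_2$. By (H2), $B_1\cap B=\{y\}$, so $x\notin B$ and $B_1\ne B_2$. Hence $B,B_1,B_2$ form a triangle, contrary to (H2).

Suppose that $t$ is not a real vertex of $\tau$, and let $\kappa$ be the $p_t$-measure of the union of these sets. By disjointness, the conditional expectation of $Z_t(\tau)$ is $e^\kappa(1-\kappa)Z_{t-1}(\tau)\le Z_{t-1}(\tau)$.

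Now suppose that $t$ is a real vertex of $\tau$, assigned to $y$. The product of the other factors grows by a factor of at most $e^{4\Delta p}\le2$. By \eqref{eq:zp}, the conditional expectation of the new factor, $p_t(y)/20$, is at most $e/10$ times the old factor. Since $2e/10<1$, the lemma follows.
\end{proof}

Define the supermartingale
\[
\Psi_t=\frac1{\eps\log s}\sum_{\text{4-patterns }\tau}Z_t(\tau)+\sum_{\text{5-patterns }\tau}Z_t(\tau)\enspace .
\]
There are at most $d(u)m$ choices for the vertices of a 4-pattern and at most $u\,d(u)m$ choices for those of a 5-pattern. By (H4) and \eqref{eq:deg},
\begin{equation}\label{eq:psi0}
\Psi_0\le\frac{d(u)m}{\eps\log s}\cdot\frac{c_0\log s}{s^3}+u\,d(u)m\cdot\frac{c_0}{s^4}
=O\left(\frac{m^{3/2}}{s^3}+\frac{m^2}{s^4}\right)=O(C^{-3})\enspace .
\end{equation}
This is where the harmonic sum cancels against the allowance, $\eps\log s$, given to each candidate.

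\begin{lem}\label{lem:discard}
There is an absolute constant $A\ge1$ such that, if step $u$ is reached, then the discarded candidates of $u$ have total weight at most $A\Psi_{u-1}$.
\end{lem}

\begin{proof}
Let $(u,x)$ be a discarded candidate, with weight $w$. It suffices to show that the patterns that assign $u$ to $x$ contribute $\Omega(w)$ to $\Psi_{u-1}$.

For a block $B\ni x$, let $I_B$ be the set of pairs $(t,y)$ such that $(u,x)$ was live at the start of step $t$, the block $B$ was dangerous for $u$ in that step, $y\in B\setminus\{x\}$, and $p_t(y)>0$. Then
\[
\lambda_B(u,x)=\sum_{(t,y)\in I_B}p_t(y)\enspace .
\]
For each $(t,y)\in I_B$, fix vertices $a,b,c$ that show that $B$ was dangerous. Assign $u$ to $x$, assign $t$ to $y$, and assign the other two vertices to their actual positions. These points are distinct, because $(u,x)$ and $(t,y)$ were both live at the start of step $t$. We thus obtain a 4-pattern $\tau(t,y)$, and different triples $(B,t,y)$ give different patterns. Both real factors end at $1/20$, and the factor of $(t,y)$ does not change in or after step $t$. So, by \eqref{eq:zw} and \eqref{eq:zp},
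\[
Z_{u-1}(\tau(t,y))\ge \frac{w}{e^2}\cdot\frac1{400}\cdot\frac{p_t(y)}{2e}\enspace .
\]
Summing over $B$, $t$, and $y$ gives $\Omega(w\lambda(u,x))$. This proves the claim if $\lambda(u,x)>\eps\log s$.

Otherwise, $\lambda_B(u,x)>1$ for some $B$. Fix $(t,y)\in I_B$, and consider the pairs $(t',y')\in I_B$ for which $t'$ is not a vertex of $\tau(t,y)$ and $y'$ is not a point of $\tau(t,y)$. The pairs of $I_B$ that are excluded have $\sum p_{t'}(y')\le3\Delta p+3n_0p=o(1)$, so those that remain have $\sum p_{t'}(y')\ge1/2$. Adding one of the remaining pairs to $\tau(t,y)$ as a virtual pair gives a 5-pattern. By \eqref{eq:zp}, its final value is $\Omega(w\,p_t(y)\,p_{t'}(y'))$. These 5-patterns are all different, and summing over $(t,y)$ and $(t',y')$ gives $\Omega(w)$.
\end{proof}

\subsection{Concentration}

We use the following form of Azuma's Inequality. Let $X_0,\ldots,X_T$ be adapted to a filtration, write $\E_{t-1}$ for expectation given the first $t-1$ steps, and suppose that $|X_t-\E_{t-1}X_t|\le b$ for all $t$. Then, for every $\delta>0$,
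\begin{equation}\label{eq:azuma}
\Pr\left\{\Bigg|\sum_{t=1}^T(X_t-\E_{t-1}X_t)\Bigg|\ge\delta\right\}\le2\exp\left(-\frac{\delta^2}{2Tb^2}\right)\enspace .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Only the first claim remains. Let $W_t=\sum_{x\in P}w(u,x)$ be the total weight of the candidates of $u$ after step $t$, so that $W_0=1$. Consider a live candidate $(u,x)$ whose value of $\lambda$ increases by $\kappa\le\Delta p$ in step $t$. It is killed with probability $\kappa+p_t(x)$, so in expectation its weight is multiplied by
\[
e^\kappa(1-\kappa-p_t(x))\ge1-\kappa^2-2p\enspace .
\]
The weights of the other candidates of $u$ do not change. By \eqref{eq:small} and \eqref{eq:caps},
\begin{equation}\label{eq:drift}
\sum_{t<u}(W_{t-1}-\E_{t-1}W_t)\le n_0\cdot Mp\cdot(\Delta^2p^2+2p)=O(s^{-\eps})\enspace .
\end{equation}

Next, fix the first $t-1$ steps, and compare two possible values, $y$ and $y'$, of $y_t$. The resulting weights and factors can differ only at points that are equal or linked to $y$ or $y'$. Hence the two values of $W_t$ differ by $O(\Delta p)$.

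To compare the two values of $\Psi_t$, let $\Psi_t(x)$ be the contribution of the patterns that assign $u$ to $x$. It can differ only if $x$ is within two links of $y$ or $y'$, and there are $O(\Delta^2)$ such points $x$. We claim that $\Psi_t(x)\le2\Delta^4p$. By \eqref{eq:caps}, the factor of a pair $(v,x')$ is at most $p$, unless $v$ has been placed at $x'$, in which case it is at most $1/20$. For a fixed point $x'$, these upper bounds sum, over all core vertices $v$, to at most $n_0p+1/20\le1$. The factor of $(u,x)$ is at most $p$, and there are at most $\Delta^3+\Delta^4$ ways to choose the other points of a pattern. This proves the claim, so the two values of $\Psi_t$ differ by $O(\Delta^6p)$.

By \eqref{eq:small}, we can therefore apply \eqref{eq:azuma} to both $W_t$ and $\Psi_t$, with $b=O(s^{-3/4})$, $T<n_0$, and $\delta=1/(10A)$. Using \eqref{eq:drift} and Lemma~\ref{lem:super}, we find that
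\[
W_{u-1}\ge1-\delta-o(1)\qquad\text{and}\qquad\Psi_{u-1}\le\Psi_0+\delta\enspace ,
\]
except with probability $\exp(-\Omega(s^{0.49}))$. By \eqref{eq:psi0}, we have $A\Psi_0\le1/10$ if $C$ is large enough. Lemma~\ref{lem:discard} then shows that, if step $u$ is reached, the live candidates of $u$ have total weight at least
\[
W_{u-1}-A\Psi_{u-1}\ge 7/10-o(1)>1/2\enspace .
\]
So the procedure gives up in step $u$ with probability $\exp(-\Omega(s^{0.49}))$. Summing over the $n_0$ choices of $u$ completes the proof.
\end{proof}

\section{Vertices of Low Degree}

Finally, we place the vertices outside the core. By \eqref{eq:deg}, and since $2m\le s^2$, each of them has degree at most $s^{1-10\eps}$. This leaves enough room for a moment calculation.

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Let $r=s^{3\eps}$. We continue the experiment by placing the vertices $t=n_0+1,\ldots,n$ in order. In what follows, $a$, $b$, and $c$ are distinct vertices smaller than $t$. A point of $Q$ is \emph{forbidden} for $t$ if it is
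\begin{enumerate}
\item the position of an earlier vertex;
\item on a line $y_by_c$ with $bc\in E$, or on a line $y_ay_b$ with $at\in E$;
\item on a line of height at most $2R^2$ through a core vertex;
\item on a plane of height at most $r$ through a point $y_a$ with $at\in E$; or
\item on a plane spanned by non-collinear points $y_a,y_b,y_c$ with $at,bc\in E$.
\end{enumerate}
If more than half of $Q$ is forbidden, then we give up. Otherwise, we choose $y_t$ uniformly from the remaining points.

The drawing stays crossing-free. Indeed, the first two rules ensure that no edge contains a vertex and that edges with a common endpoint do not intersect. If a new edge $ta$ meets an old edge $bc$, then $y_t$ lies in the affine hull of $y_a,y_b,y_c$, which is excluded by the second and fifth rules.

By \eqref{eq:deg} and Lemma~\ref{lem:planes}(c), the first four rules forbid at most
\[
n+3ms+O(n_0R^4s)+O(s^{1-10\eps}r^3s^2)\le s^3/4
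\]
points. For three vertices $a,b,c$, define $\phi_{abc}=\rho(\pi)$ if their positions span a plane $\pi$ of height greater than $r$, and every line through two of them, at least one of which is in the core, has height greater than $2R^2$. Otherwise, define $\phi_{abc}=0$. In our drawing the condition on lines always holds, by hypothesis and by the third rule. So the fifth rule forbids at most $s^3Y_t$ further points, where
\[
Y_t=\sum_{a:\,at\in E}\ \sum_{bc\in E}\phi_{abc}\enspace ,
\]
and we give up at $t$ only if $Y_t>1/4$.

Let $k=1/\eps=1000$, and let $\E^*$ denote expectation when all positions are independent and uniform in $Q$. We claim that, for every set $S$ of at most $3k$ vertices and all positions of these vertices,
\begin{equation}\label{eq:cond}
\E^*[Y_t\mid (y_v)_{v\in S}]=O(s^{-6\eps})\enspace .
\end{equation}
To see this, divide the terms of $Y_t$ into four classes.
\begin{itemize}
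\item At most one of $a,b,c$ is in $S$. There are at most $d(t)m\le s^{3-10\eps}$ such terms. By Lemma~\ref{lem:planes}(a), each has conditional expectation $O(s^{-3}\log s)$.
\item Exactly two are in $S$, and at least one of these two is in the core. There are $O(s^2)$ such terms, since $G$ has at most $2m$ non-isolated vertices. By Lemma~\ref{lem:planes}(b), each has conditional expectation $O(s^{-2}(r^{-2}+R^{-2}\log s))=O(s^{-2-6\eps})$.
\item Exactly two are in $S$, and neither is in the core. The third is adjacent to one of these two or to $t$, so there are $O(s)$ such terms. By Lemma~\ref{lem:planes}(b), each has conditional expectation $O(s^{-2}\log s)$.
\item All three are in $S$. There are $O(1)$ such terms, and each is at most $1/s$.
\end{itemize}
This proves \eqref{eq:cond}. For $j<k$, expand $Y_t^j$ as a sum of products, and apply \eqref{eq:cond} to the set of vertices that occur in each product. This gives $\E^*Y_t^{j+1}=O(s^{-6\eps})\,\E^*Y_t^j$, and so $\E^*Y_t^k=O(s^{-6})$.

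In the actual experiment, each vertex outside the core is placed at a given point with conditional probability at most $2s^{-3}$. Together with \eqref{eq:spread}, this shows that the probability of reaching $t$ with $j$ specified earlier vertices at specified points is at most $(4s^{\eps-3})^j$. Each product in the expansion of $Y_t^k$ involves at most $3k$ vertices. Therefore
\[
\Pr\{\text{$t$ is reached and $Y_t>1/4$}\}\le4^k(4s^\eps)^{3k}\,\E^*Y_t^k=O(s^{-3})\enspace .
\]
If $t$ is isolated, then $Y_t=0$. There are at most $s^2$ other vertices, so the probability that we give up after drawing the core is $O(1/s)$.
\end{proof}

\section{Summary and Remarks}

We have shown that the worst-case volume of a crossing-free grid drawing of a graph with $n$ vertices and $m$ edges is $\Theta(n+m^{3/2})$, and that this volume can be attained in a cube. Up to a constant factor, no graph is harder to draw than a clique with about the same number of edges, together with isolated vertices.

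Our lower bound depends on having a large clique. Theorem~\ref{thm:upper} gives volume $O(\delta^{3/2}n^3)$ for graphs with $\delta n^2$ edges, but we do not know the right answer for typical dense graphs, even at density $1/2$:

\begin{op}
Does the random graph $G(n,1/2)$ require volume $\Omega(n^3)$ with high probability?
\end{op}

Another way to interpolate between sparse graphs and the complete graph is by chromatic number. Our procedure gains nothing from the independent sets of a complete multipartite graph, so it does not help with the following question of P\'or and Wood~\cite{pw}:

\begin{op}[P\'or and Wood]
Does every $\chi$-colorable graph with $n$ vertices have a crossing-free grid drawing of volume $O(\chi n^2)$?
\end{op}

\begin{thebibliography}{99}

\bibitem{akpss} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer, and E.~Szemer\'edi. Extremal uncrowded hypergraphs. \emph{J. Combin. Theory Ser. A}, 32:321--335, 1982.

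\bibitem{bw} J.~Balogh and E.~P. White. Grid-drawings of graphs in three-dimensions. arXiv:2404.02369, 2024.

\bibitem{bcmw} P.~Bose, J.~Czyzowicz, P.~Morin, and D.~R. Wood. The maximum number of edges in a three-dimensional grid-drawing. \emph{J. Graph Algorithms Appl.}, 8:21--26, 2004.

\bibitem{celr} R.~F. Cohen, P.~Eades, T.~Lin, and F.~Ruskey. Three-dimensional graph drawing. \emph{Algorithmica}, 17:199--208, 1997.

\bibitem{djmmuw} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4), 2020.

\bibitem{dms} V.~Dujmovi\'c, P.~Morin, and A.~Sheffer. Crossings in grid drawings. arXiv:1301.0303, 2013.

\bibitem{dw04} V.~Dujmovi\'c and D.~R. Wood. Three-dimensional grid drawings with sub-quadratic volume. In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, pages 55--66. AMS, 2004.

\bibitem{fm} A.~Frieze and D.~Mubayi. Coloring simple hypergraphs. \emph{J. Combin. Theory Ser. B}, 103:767--794, 2013.

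\bibitem{johansson} A.~Johansson. Asymptotic choice number for triangle free graphs. DIMACS technical report, 1996.

\bibitem{kps} J.~Koml\'os, J.~Pintz, and E.~Szemer\'edi. A lower bound for Heilbronn's problem. \emph{J. London Math. Soc. (2)}, 25:13--24, 1982.

\bibitem{ms} A.~Martinsson and R.~Steiner. Local Shearer bound. Preprint, 2025.

\bibitem{ptt} J.~Pach, T.~Thiele, and G.~T\'oth. Three-dimensional grid drawings of graphs. In \emph{Advances in Discrete and Computational Geometry}, Contemp. Math. 223, pages 251--255. AMS, 1999.

\bibitem{plx} T.~Pham, Le Quang-Ham, and B.~Xue. General-position sets and linear hypergraphs. arXiv:2610.34254, 2026.

\bibitem{pw} A.~P\'or and D.~R. Wood. No-three-in-line-in-3D. \emph{Algorithmica}, 47:481--488, 2007.

\end{thebibliography}

\end{document}
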